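\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Unsensed Maps on All Surfaces:\\ Exact Formulas and Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count unsensed maps on every closed surface, orientable or not, by vertices, edges and faces. The known formulas leave the numbers of quotient maps on orbifolds with boundary to be found separately. We collect all these numbers in one series and evaluate it as a sum of explicit polynomials, with coefficients given by a linear recurrence in two indices. Unsensed maps can therefore be counted in time polynomial in the number of edges, uniformly in the genus. We deduce an explicit formula for achiral planar maps, and we find the asymptotic contribution of symmetries on each surface. It is governed by one algebraic constant $\gamma\approx6.043$.
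\end{abstract}

\section*{Introduction}

A map is a cellular embedding of a connected graph, possibly with loops and multiple edges, in a closed surface. Maps taken up to all homeomorphisms are called \emph{unsensed}. On an orientable surface one can allow only the homeomorphisms that preserve the orientation, and then the classes are called \emph{sensed} maps. An orientable map is \emph{achiral} if it has an automorphism that reverses the orientation. The surface of genus $g$ has Euler characteristic $2-2g$ in the orientable case and $2-g$ in the non-orientable case.

For sensed maps the counting problem has a complete answer. Liskovets \cite{L85} on the sphere, and Mednykh and Nedela \cite{MN} in every genus, expressed their numbers through the numbers of rooted maps, and the latter obey the recurrence of Carrell and Chapuy \cite{CC}. Unsensed maps are harder, because the quotient by a reflection has a boundary. Wormald \cite{W} gave an algorithm for the sphere; see also \cite{L96}. Breda d'Azevedo, Mednykh and Nedela \cite{BMN} counted unsensed orientable maps regardless of genus, and Drmota and Nedela \cite{DN} found the corresponding asymptotics. On a fixed surface, symmetric maps are known to be exponentially rare \cite{RW}.

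The closest work is that of Krasko and Omelchenko \cite{KO}. They write the number of unsensed maps of genus $g$ with $n$ edges as a sum over cyclic orbifolds, each term being a number of epimorphisms times a number of rooted quotient maps. They compute the latter by recurrences that depend on lists of parameters whose length grows with the genus, and they consider an analytical solution for general orbifolds unlikely. Explicit formulas have since been obtained for special families, such as cubic one-face maps \cite{OL}.

In this paper we evaluate the missing numbers for all orbifolds at once. Theorem~\ref{t:red} recasts the quotient method so that it records vertices and faces and needs no list of orbifolds. It involves three generating functions, one of which is known. Our main result, Theorem~\ref{t:main}, gives the other two. Together they express the numbers of unsensed maps through the numbers of rooted maps on closed surfaces, as in the sensed case, and yield a polynomial-time algorithm. Theorem~\ref{t:plane} makes the answer explicit for the sphere. Theorem~\ref{t:as} shows that the number of achiral maps of genus $g$ is asymptotic to $C_g\,n^{(3g-5)/2}\gamma^n$, and gives the analogous result for non-orientable surfaces.

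\section{Quotient maps and their generating functions}

We use the flag description of maps on surfaces with boundary \cite{BS}. A \emph{quotient map} $Q$ is a finite nonempty set of \emph{flags} with three involutions $r_0,r_1,r_2$, which may have fixed points. We require that they generate a transitive group, that $r_0r_2=r_2r_0$, and that no flag is fixed by both $r_0$ and $r_2$. Take a triangle for each flag and glue the sides as the involutions prescribe. The result is a compact surface, whose boundary consists of the sides that correspond to fixed points. We denote its Euler characteristic by $\chi(Q)$.

The vertices of $Q$ are the orbits of $\langle r_1,r_2\rangle$, and the faces are the orbits of $\langle r_0,r_1\rangle$. A vertex or a face is a \emph{boundary} one if one of its two involutions has a fixed point in it, and \emph{inner} otherwise. An orbit of $\langle r_0,r_2\rangle$ with four flags is a \emph{complete edge}. Any other orbit has two flags and is a \emph{boundary edge} ($r_2$ is trivial on it), a \emph{halfedge} ($r_0$ is trivial) or a \emph{semiedge} ($r_0=r_2$).

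Maps are exactly the quotient maps with no boundary and no semiedges. A closed $Q$ is orientable if its flags can be two-coloured so that each $r_i$ exchanges the colours. An automorphism is a permutation of the flags commuting with the $r_i$, and the automorphism group acts freely. A quotient map is \emph{rooted} if one flag is distinguished.

Suppose that $Q$ has $2m$ flags, $e_s$ semiedges, $v$ inner and $v'$ boundary vertices, and $f$ inner and $f'$ boundary faces. Its weight is
$$
\wt(Q)=\tau^m\sigma^{e_s}X^vY^fa^{v'}b^{f'} .
$$
We count the cells of the triangulation, noting that the boundary has as many sides as points, and get
\begin{equation}\label{euler}
2\chi(Q)=2v+2f+v'+f'+e_s-m .
\end{equation}
Thus $\chi(Q)$ can be read from the weight. Let $R^+$, $R^-$ and $R^\partial$ be the sums of the weights of all rooted quotient maps that are, respectively, closed orientable, closed non-orientable, and with nonempty boundary.

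The series $R^+$ is known. Let $q_n(X,Y)$ count rooted orientable maps with $n$ edges by vertices and faces, with $q_0=XY$ and $q_{-1}=0$. In homogeneous form, \cite[Theorem 2]{CC} says that
\begin{multline}\label{CC}
(n+1)q_n=2(2n-1)(X+Y)q_{n-1}+(n-1)(2n-1)(2n-3)q_{n-2}\\
+3\sum_{i+j=n-2}(2i+1)(2j+1)q_iq_j .
\end{multline}
As in \cite{L85,MN}, inserting $j$ semiedges into the corners and moving the root multiplies this count by $\binom{2n+j}{j}$. Hence
\begin{equation}\label{Rplus}
R^+=\sum_{n\ge0}\frac{q_n(X,Y)\,\tau^{2n}}{(1-\sigma\tau)^{2n+1}}-XY .
\end{equation}

\section{Formulas for unsensed orientable and non-orientable maps}

Give a map with $v$ vertices and $f$ faces the weight $x^vy^f$. Let $U_n$, $S_n$ and $A_n$ be the total weights of the unsensed maps on all surfaces, of the sensed maps, and of the achiral maps with $n\ge1$ edges. The unsensed orientable maps are then counted by $(S_n+A_n)/2$, and the non-orientable ones by $U_n-(S_n+A_n)/2$. In both cases the genus is determined by $v-n+f$.

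For $d\ge1$ and $c\in\Z_d$ put $\omega=e^{2\pi i/d}$ and
$$
\Lambda_{d,c}(x)=\sum_{j\in\Z_d}\omega^{cj}x^{\gcd(j,d)} .
$$
The coefficients of this polynomial are Ramanujan sums, so they are integers. For each of our three series $R$, define $R[d,c]$ by multiplying every monomial by $d^{1-\chi}$ and substituting
$$
\tau=t^{d/2},\quad X=\Lambda_{d,c}(x),\quad Y=\Lambda_{d,c}(y),\quad a=x^{d/2},\quad b=y^{d/2},\quad
\sigma=\begin{cases}(-1)^c,&d\text{ even},\\0,&d\text{ odd}.\end{cases}
$$
A star, as in $R[d,c]^*$, means that each monomial is also multiplied by $(-1)^\chi$. We define three series in $t,x,y$:
\begin{align*}
H_d^+&=\sum_{c\in\Z_d}R^+[d,c],\\
H_d^0&=R^-[d,0]+\begin{cases}0,&d\text{ odd},\\ R^-[d,d/2]+R^\partial[d,0],&d\text{ even},\end{cases}\\
H_d^-&=R^-[d,0]+\begin{cases}R^\partial[d,0],&d\text{ odd},\\ R^-[d,d/2]^*,&d\text{ even}.\end{cases}
\end{align*}

\begin{theorem}\label{t:red}
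With $\mu$ the M\"obius function, we have
\begin{align*}
\sum_{n\ge1}4n\,U_nt^n&=\sum_{k,d\ge1}\mu(k)\,(H_d^++H_d^0)(t^k,x^k,y^k),\\
\sum_{n\ge1}2n\,S_nt^n&=\sum_{k,d\ge1}\mu(k)\,H_d^+(t^k,x^k,y^k),\\
\sum_{n\ge1}2n\,A_nt^n&=\sum_{k\ \mathrm{odd}}\ \sum_{d\ge1}\mu(k)\,H_d^-(t^{2k},x^{2k},y^{2k}).
\end{align*}
\end{theorem}

\begin{proof}
A map with $n$ edges has $4n/|\mathrm{Aut}|$ rootings. So $4nU_n$ counts the pairs (rooted map, automorphism). In the same way $2nS_n$ and $2nA_n$ count the pairs in which the map is orientable and the automorphism preserves, respectively reverses, the orientation.

We describe these pairs by voltages \cite{GT}. A \emph{$d$-cover} of a rooted quotient map $Q$ is the set $Q\times\Z_d$ with involutions $r_i(F,j)=(r_iF,\,j+\varepsilon_i(F))$ that satisfy all the axioms of a map except possibly transitivity. Covers that differ by a relabelling $(F,j)\mapsto(F,j+h(F))$ are identified. The orbits of a cyclic group of automorphisms of a map form a quotient map. Indeed, if $r_0$ and $r_2$ fixed the same orbit, both would act on it as the unique involution of the group, and $r_0r_2$ would have a fixed flag. Hence pairs with an automorphism of order $d$ correspond bijectively to connected $d$-covers of rooted quotient maps, the automorphism being $j\mapsto j+1$.

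If $r_iF=F$, then $d$ must be even and $\varepsilon_i(F)=d/2$. The other voltages, up to relabelling, amount to a homomorphism to $\Z_d$ from the first homology group of the surface of $Q$, punctured at the inner vertices, the inner faces and the ends of the semiedges. Here we have used that the relation $r_0r_2=r_2r_0$ forces zero monodromy around the centre of a complete edge. The only remaining condition is that the monodromy around the end of a semiedge is $d/2$. An inner vertex or face with monodromy $j$ has $\gcd(j,d)$ preimages, a boundary one has $d/2$ preimages, and the cover has $dm/2$ edges.

The homology group is generated by the loops around the punctures together with:
\begin{itemize}
\item $1-\chi$ further loops, with no relation, if $Q$ has a boundary;
\item $2-\chi$ further loops if $Q$ is closed orientable, the sum of the puncture loops being zero;
\item $2-\chi$ orientation-reversing loops if $Q$ is closed non-orientable, twice their sum plus the sum of the puncture loops being zero.
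\end{itemize}
Prescribe the monodromies at the punctures, and let $J$ be their sum. The number of homomorphisms in the three cases is
$$
d^{1-\chi},\qquad d^{1-\chi}\sum_{c\in\Z_d}\omega^{cJ},\qquad d^{1-\chi}\sum_{2c=0}\omega^{cJ}.
$$
Summing over the monodromies, we find that $H_d^+$ counts all $d$-covers of closed orientable $Q$, and $H_d^0$ counts all $d$-covers of the other $Q$. A $d$-cover with $k$ components consists of $k$ copies of a connected $(d/k)$-cover, so M\"obius inversion gives the first formula. It also gives the second, because a pair consists of an orientable map and an orientation-preserving automorphism exactly when $Q$ is closed orientable.

Orientation-reversing automorphisms of order $2d$ correspond to connected $2d$-covers in which all voltages can be taken odd. For such a cover $Q$ is not closed orientable. Conversely, if $Q$ is not closed orientable, then a $2d$-cover with odd voltages has an odd number $k$ of components, and each is a $(2d/k)$-cover with odd voltages. It remains to count all such covers and to invert over odd $k$.

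The condition on the voltages says that $d$ is odd if $Q$ has a boundary, and that a loop has odd monodromy exactly when it reverses the orientation. So the punctures have monodromies $2j$ with $j\in\Z_d$, and semiedges require $d$ to be even. Let $J$ be the sum of these $j$. If $Q$ has a boundary, there are $d^{1-\chi}$ homomorphisms. If $Q$ is closed, write the monodromies of the $2-\chi$ further loops as $1+2j_i$. The relation becomes $J+2-\chi+2\sum j_i=0$ in $\Z_d$, which has $d^{1-\chi}\sum_{2c=0}\omega^{c(J+2-\chi)}$ solutions. The total weight is therefore $H_d^-(t^2,x^2,y^2)$.
\end{proof}

\section{Counting quotient maps on all orbifolds at once}

Define the polynomials
\begin{equation}\label{Phi}
\Phi_k=[s^k]\,(1+as)^{Y/2+k-1}(1+bs)^{X/2+k-1}\exp\Bigl(\frac{ab(a+b+\sigma)s}{2}+\frac{a^2b^2s^2}{4}\Bigr).
\end{equation}
Define the series $\psi_k(\tau)=\sum_{n\ge0}\psi_{k,n}\tau^{2n}$, $k\ge0$, by $\psi_{k,0}=1$ and, for $k,n\ge1$,
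\begin{equation}\label{rec}
\begin{aligned}
2k(\psi_{k,n}-\psi_{k-1,n})&=(X+2k)(Y+2k)\psi_{k+1,n-1}-(XY+2k+4n-4)\psi_{k,n-1},\\
4n\,\psi_{0,n}&=XY(\psi_{1,n}-\psi_{0,n}).
\end{aligned}
\end{equation}
The first line gives the differences $\psi_{k,n}-\psi_{k-1,n}$, and the second then gives $\psi_{0,n}$. So all $\psi_{k,n}$ are polynomials in $X$ and $Y$.

\begin{theorem}\label{t:main}
We have $R^++R^-+R^\partial=2\tau\partial_\tau\log Z$, where
\begin{equation}\label{main}
Z=(1-\sigma\tau)^{-XY/2}\sum_{k\ge0}\Bigl(\frac{\tau}{1-\sigma\tau}\Bigr)^{k}\psi_k\Bigl(\frac{\tau}{1-\sigma\tau}\Bigr)\,\Phi_k .
\end{equation}
The sum $R^++R^-$ is obtained by setting $a=b=0$, which leaves only the term $k=0$.
\end{theorem}

For the proof we let $Z$ denote $\exp\sum_Q\wt(Q)/(2m(Q))$, the sum being over rooted quotient maps, and show that it equals \eqref{main}. By the exponential formula, $Z$ is the exponential generating function of triples $(r_0,r_1,r_2)$ on labelled flags, with transitivity dropped. Each coefficient of a power of $\tau$ is a polynomial in the other variables. So identities for $Z$ may be checked for positive integers $X,Y$ and for $a,b\ge0$.

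We first write $Z$ as a Gaussian integral. Real Gaussian matrices were used for non-orientable maps in \cite{GJ}, and non-central Gaussian moments were related to partial matchings in \cite{KN}. Take $u\in\mathbb R^X$ and $w\in\mathbb R^Y$ with $|u|^2=a$ and $|w|^2=b$. For a real $X\times Y$ matrix $\Xi$ put
$$
T_1=\tr \Xi\Xi^\top,\quad T_2=\tr(\Xi\Xi^\top)^2,\quad L=|\Xi^\top u|^2,\quad C=|\Xi w|^2,\quad P=u^\top\Xi w .
$$

\begin{proposition}\label{p:gauss}
As a formal power series in $\tau$,
$$
Z=(2\pi)^{-XY/2}\int e^{I}\,d\Xi,\qquad I=-\frac{T_1}2+P-\frac{ab}2+\frac{\tau^2T_2}{4}+\frac{\tau(L+C+\sigma T_1)}{2}.
$$
\end{proposition}

\begin{proof}
The first three terms of $I$ equal $-|\Xi-uw^\top|^2/2$. So the integral is an expectation over independent normal entries $\Xi_{ij}$ with variance $1$ and mean $u_iw_j$.

Give every flag a row index $i$, a column index $j$ and the factor $\Xi_{ij}$. Flags exchanged by $r_2$ share $i$, and flags exchanged by $r_0$ share $j$. A flag fixed by $r_2$ gets the extra factor $u_i$, and a flag fixed by $r_0$ gets $w_j$. After summation over the indices, a complete edge gives $T_2$, a boundary edge $L$, a halfedge $C$ and a semiedge $T_1$. There are $6=4!/4$ complete edges on four labelled flags, and $1=2!/2$ edge of each other kind on two. Hence the exponential of the last two terms of $I$ generates all pairs $(r_0,r_2)$.

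By Wick's formula the expectation is a sum over all involutions $r_1$. Flags exchanged by $r_1$ share both indices, and a fixed flag gets $u_iw_j$. Now the row index is constant on each vertex. An inner vertex contributes $X$. A boundary vertex is a path with two ends and contributes $\sum u_i^2=a$. Faces contribute $Y$ and $b$ in the same way.
\end{proof}

The key fact is that $Z$ satisfies a differential equation in $a$ and $b$ that does not involve $\tau$. Let
$$
\D_a=4a\partial_a^2+2\bigl(X+a(a+2b+\sigma)\bigr)\partial_a,\qquad
\D_b=4b\partial_b^2+2\bigl(Y+b(2a+b+\sigma)\bigr)\partial_b .
$$

\begin{proposition}\label{p:pde}
We have $\D_aZ=\D_bZ$. Moreover, for $b=\sigma=0$,
\begin{equation}\label{schr}
\tau(\D_a+Ya)Z=2a\partial_aZ+\tau^2(XY+2\tau\partial_\tau)Z .
\end{equation}
\end{proposition}

\begin{proof}
Write $\langle F\rangle=(2\pi)^{-XY/2}\int Fe^Id\Xi$, and put $V=|\Xi\Xi^\top u|^2$ and $W=u^\top\Xi\Xi^\top\Xi w$. On functions of $a=|u|^2$ we have $u\cdot\nabla_u=2a\partial_a$ and $\D_a=\nabla_u^2+(a+2b+\sigma)\,u\cdot\nabla_u$. Since $\nabla_uI=\Xi w-bu+\tau\Xi\Xi^\top u$,
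\begin{align*}
u\cdot\nabla_uZ&=\langle P-ab+\tau L\rangle,\\
\nabla_u^2Z&=\langle \tau T_1-Xb+C+ab^2+\tau^2V-2bP+2\tau W-2\tau bL\rangle .
\end{align*}
The vector field $\Xi\mapsto uu^\top\Xi$ has divergence $aY$. Integration by parts along it gives
$$
\langle aY-L+aP+\tau^2V+\tau aL+\tau P^2+\sigma\tau L\rangle=0 .
$$
Eliminating $V$, we obtain
\begin{equation}\label{sym}
\D_aZ=\bigl\langle \tau T_1+L+C+2\tau W-\tau P^2+\sigma P-Xb-Ya-ab(a+b+\sigma)\bigr\rangle .
\end{equation}
The right-hand side does not change when we transpose $\Xi$ and exchange $(u,X)$ with $(w,Y)$. So it also equals $\D_bZ$.

For $w=0$ and $\sigma=0$, formula \eqref{sym} reads $(\D_a+Ya)Z=\langle\tau T_1+L\rangle$, and $\tau\langle L\rangle=2a\partial_aZ$. Integration by parts along $\Xi\mapsto\Xi$ gives $\langle T_1\rangle=\langle XY+\tau^2T_2+\tau L\rangle=(XY+2\tau\partial_\tau)Z$. This proves \eqref{schr}.
\end{proof}

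\begin{proposition}\label{p:phi}
For every $k\ge0$ we have $\D_a\Phi_k=\D_b\Phi_k$.
\end{proposition}

\begin{proof}
Put $\eta=a+b+\sigma$. Define $h_l$ by $\sum h_ls^l=e^{\eta s+s^2}$, with $h_l=0$ for $l<0$. Then $\partial_\eta h_l=h_{l-1}$ and $lh_l=\eta h_{l-1}+2h_{l-2}$. Let
$$
E_{p,q}=\frac{a^p}{X(X+2)\cdots(X+2p-2)}\cdot\frac{b^q}{Y(Y+2)\cdots(Y+2q-2)} .
$$
Expanding \eqref{Phi}, we see that up to a factor independent of $a$ and $b$, $\Phi_k$ equals
\begin{equation}\label{expand}
\sum_{0\le p,q\le k}\frac{E_{p,q}\,h_l}{(k-p)!\,(k-q)!},\qquad l=p+q-k .
\end{equation}
We have $(2a\partial_a^2+X\partial_a)E_{p,q}=pE_{p-1,q}$ and $aE_{p,q}=(X+2p)E_{p+1,q}$, and similarly for $b$. By the product rule, $\frac12(\D_a-\D_b)(E_{p,q}h_l)$ is the sum of $(pE_{p-1,q}-qE_{p,q-1})h_l$ and of $E_{p,q}$ times
$$
(X-Y+4p-4q)h_{l-1}+(a-b)(2h_{l-2}+\eta h_{l-1})+\bigl((p-q)\eta+pb-qa\bigr)h_l .
$$
By the recurrence for $h_l$, the whole expression becomes
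\begin{multline*}
(pE_{p-1,q}-qE_{p,q-1})h_l+(p-q)(l+1)E_{p,q}h_{l+1}+(X+2p-Y-2q)E_{p,q}h_{l-1}\\
-(k-p)(X+2p)E_{p+1,q}h_l+(k-q)(Y+2q)E_{p,q+1}h_l .
\end{multline*}
Insert this in \eqref{expand} and collect terms. Apart from the factor $1/((k-p)!(k-q)!)$, the coefficients of $E_{p,q}h_{l+1}$ and of $E_{p,q}h_{l-1}$ are
\begin{gather*}
(p+1)(k-p)-(q+1)(k-q)+(p-q)(l+1)=0,\\
(X+2p-Y-2q)-(X+2p-2)+(Y+2q-2)=0 .
\end{gather*}
In the second line we may assume $p,q\ge1$, since otherwise $h_{l-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
First let $b=\sigma=0$. Then $\Phi_k=\binom{Y/2+k-1}{k}a^k$. The $k$-th moment of a sum of $Y$ squared standard normal variables is $2^kk!\binom{Y/2+k-1}{k}$. So Proposition~\ref{p:gauss} gives $Z=\sum_k\tau^k\psi_k\Phi_k$ for some series $\psi_k$ in $\tau^2$ with constant term $1$. The coefficient of $a^k$ in \eqref{schr} yields
\begin{equation}\label{psi}
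2k(\psi_k-\psi_{k-1})=\tau^2\bigl[(X+2k)(Y+2k)\psi_{k+1}-(XY+2k+2\tau\partial_\tau)\psi_k\bigr],\qquad k\ge0,
\end{equation}
which is \eqref{rec}. For $b=0$ and arbitrary $\sigma$, replace $\Xi$ by $\Xi/\sqrt{1-\sigma\tau}$ in the integral. This proves \eqref{main} for $b=0$.

The difference $F$ of the two sides of \eqref{main} thus vanishes at $b=0$. It satisfies $\D_aF=\D_bF$ by Propositions~\ref{p:pde} and~\ref{p:phi}. Suppose that $F_jb^j$, with $j\ge1$, is its lowest nonzero term in $b$. Then $\D_bF$ contains the term $2j(Y+2j-2)F_jb^{j-1}$, while $\D_aF$ is divisible by $b^j$. Hence $F=0$. Finally, $Q$ has a boundary exactly when $v'+f'>0$.
\end{proof}

\begin{remark}
The series $2\tau\partial_\tau\log\psi_0$ counts rooted maps on all closed surfaces, for which nonlinear recurrences were found in \cite{BCD}. Solving \eqref{psi} for $\psi_{k+1}$ expresses every $\psi_k$ through $\psi_0$ and its derivatives. So our formulas determine the unsensed maps from the numbers of rooted maps on closed surfaces alone. Equation \eqref{schr} is of the type of the quantum Painlev\'e IV equation in \cite{N}.
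\end{remark}

For example, $R^+=XY\sigma\tau+XY(X+Y+\sigma^2)\tau^2+\cdots$, $R^-=XY\tau^2+\cdots$ and $R^\partial=(aY+bX+ab(a+b+\sigma))\tau+\cdots$. Theorem~\ref{t:red} then gives $U_1=x^2y+xy^2+xy$.

\begin{corollary}
The numbers of unsensed maps with at most $n$ edges, for every surface and every number of vertices and faces, can be computed in time polynomial in $n$.
\end{corollary}

\begin{proof}
Theorem~\ref{t:red} needs only $k,d\le2n$, and the three series up to $\tau^{2n}$. Their coefficients are polynomials of degree $O(n)$ in five variables. Formulas \eqref{CC}--\eqref{main} produce them in polynomially many operations. Each of the $O(n)$ levels of \eqref{rec} adds $O(n\log n)$ digits to the numerators and to a common denominator. The coefficients of the three series and of $(2m)!\,[\tau^m]Z$ are integers bounded by $((2m)!)^3$, where $2m$ is the number of flags. So all the numbers involved have polynomial length.
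\end{proof}

\section{Quotient maps on the disk and achiral planar maps}

To separate the Euler characteristics in \eqref{main}, put
$$
X=Y=\hbar^{-1},\qquad a=b=\alpha\hbar^{-1/2},\qquad\sigma=\zeta\hbar^{-1/2},\qquad\tau=\hbar^{1/2}t .
$$
By \eqref{euler}, the weight of $Q$ becomes $\hbar^{-\chi}t^m\alpha^{v'+f'}\zeta^{e_s}$. Write $R^\partial=\sum_{g\ge0}\hbar^{g-1}B_g$, so that $B_g$ counts the rooted quotient maps with boundary and $\chi=1-g$. In particular, $B_0$ corresponds to the disk.

Let $M_j(t)$ count rooted maps on closed surfaces with $\chi=2-j$, with weight $t^2$ per edge. We include the map with no edges in $M=M_0$. By \cite{BC}, the number of rooted maps with $n$ edges on a fixed surface is $n^{O(1)}12^n$, so every $M_j$ converges for $|t|^2<1/12$. By \cite{T},
$$
M=(1-\theta)(1+3\theta),\qquad\text{where}\quad\theta=t^2(1+3\theta)^2=t^2+6t^4+\cdots .
$$
Put $\kappa=2\hbar k$ and $\Delta=(1-\theta)^2-4\theta\kappa$.

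\begin{proposition}\label{p:G}
We have $\hbar\log(\psi_k/\psi_0)=G(\kappa,t)=\sum_{j\ge0}\hbar^jG_j(\kappa,t)$ with $G\in t^2\Q[\kappa,\hbar][[t^2]]$. The series $\rho=\exp(2\partial_\kappa G_0)$ satisfies
\begin{equation}\label{rho}
\frac\kappa\rho+t^2(1+\kappa)^2\rho=\kappa+t^2M,\qquad\qquad t\partial_t\log\rho=\frac{1+3\theta}{\sqrt\Delta}-1 .
\end{equation}
In particular, $\log\rho$ has nonnegative coefficients. If $t_1^2<1/12$, $\theta(t_1)<\kappa_1$ and $\Delta(\kappa_1,t_1)>0$, then all $G_j$ are analytic for $|t|<t_1$, $|\kappa|<\kappa_1$.
\end{proposition}

\begin{proof}
Each $\psi_{k,n}$ is a polynomial in $k$. Indeed, by induction on $n$, the coefficient of $\tau^{2n}$ on the right of \eqref{psi} is a polynomial in $k$. It vanishes at $k=0$, so we may divide it by $2k$ and sum over $k$. Dividing \eqref{psi} by $\psi_k$, we get
\begin{equation}\label{ric}
\kappa\bigl(1-e^{\delta_-}\bigr)=t^2\Bigl[(1+\kappa)^2e^{\delta_+}-\hbar\kappa-2\hbar\,t\partial_tG-\sum_j\hbar^jM_j\Bigr],\qquad
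\delta_\pm=\frac{G(\kappa\pm2\hbar)-G(\kappa)}\hbar .
\end{equation}
Suppose that the coefficients of $G$ below $t^{2n}$ lie in $\Q[\kappa,\hbar]$. Then \eqref{ric} shows that $[t^{2n}]\delta_-$ has no negative powers of $\hbar$. Since $G(0)=0$, the same is true of $[t^{2n}]G$. This proves the first claim.

At $\hbar=0$, equation \eqref{ric} is the first formula in \eqref{rho}. Comparing the coefficients of the powers of $\kappa$, one checks that
$$
(\kappa+t^2M)^2-4t^2\kappa(1+\kappa)^2=\frac{(\kappa-\theta)^2\Delta}{(1+3\theta)^2}.
$$
Hence, with the sign fixed at $t=0$,
\begin{equation}\label{node}
\frac\kappa\rho-t^2(1+\kappa)^2\rho=\frac{(\kappa-\theta)\sqrt\Delta}{1+3\theta}.
\end{equation}
Apply $t\partial_t$ to the first formula in \eqref{rho} and use $t\partial_t(t^2M)-t^2M=\theta$. We find that $1+t\partial_t\log\rho$, multiplied by the left-hand side of \eqref{node}, equals $\kappa-\theta$. This is the second formula. It shows that $\log\rho$ has nonnegative coefficients, and that $G_0$ is analytic in the polydisk, where $\Delta\ne0$.

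For $j\ge1$, take the coefficient of $\hbar^j$ in \eqref{ric}. It expresses the product of $2\partial_\kappa G_j$ and \eqref{node} as a polynomial in $\kappa$, $t$, $\rho^{\pm1}$, $M_j$ and derivatives of $G_0,\dots,G_{j-1}$. By induction, $(\kappa-\theta)\partial_\kappa G_j$ is analytic in the polydisk. It vanishes at $\kappa=\theta(t)$, because $\partial_\kappa G_j$ is a formal power series, and $|\theta(t)|<\kappa_1$. So $\partial_\kappa G_j$ is analytic in the polydisk, and so is $G_j$.
\end{proof}

With our substitution, \eqref{Phi} becomes $\Phi_k=a^k[s^k](1+s)^{2k-2}e^{\Sigma_0/\hbar}$, where
$$
\Sigma_0=\log(1+s)+\alpha^2(s+s^2/4)+\alpha\zeta s/2 .
$$
By Lagrange inversion, $\sum_k(\xi/a)^k\Phi_k=\exp(\Sigma_0/\hbar+\Sigma_1)$, where $s=\xi(1+s)^2$ and $\Sigma_1=-\log(1-s^2)$. Put $\tilde t=t/(1-\zeta t)$ and $\xi=\alpha\tilde t\,e^{y}$. From now on $y$ is this auxiliary variable. We regard $\Sigma=\Sigma_0+\hbar\Sigma_1$ as a function of $y$, and $G(2p,\tilde t)$ as a function of $p=\kappa/2$. Primes denote derivatives in these variables. Since $\partial_y$ multiplies $\xi^k$ by $k$, formula \eqref{main} gives
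$$
\frac{Z}{Z|_{a=b=0}}=\exp(\hbar\,\partial_p\partial_y)\,\exp\frac{G+\Sigma}{\hbar}\,\bigg|_{p=y=0}.
$$

This is a formal Gaussian integral in two variables, and we apply the standard loop expansion \cite{BIZ,E}. By Wick's formula its logarithm is a sum over connected graphs, and one sums first over pendant trees and then over chains. The result is as follows. Let $(p,y)$ be the formal solution of $y=G_0'$, $p=\Sigma_0'$, and at this point put
$$
J=1-G_0''\,\Sigma_0'',\qquad \Pi=\frac1J\begin{pmatrix}\Sigma_0''&1\\1&G_0''\end{pmatrix}.
$$
The logarithm equals $\sum_{g\ge0}\hbar^{g-1}F_g$, where
\begin{equation}\label{loop}
F_0=G_0+\Sigma_0-py,\qquad F_1=G_1+\Sigma_1-\tfrac12\log J .
\end{equation}
For $g\ge2$, $F_g$ is a finite sum over connected multigraphs whose vertices carry labels $j\ge0$ with $2j+\deg\ge3$, and whose cycle rank plus the sum of the labels is $g$. An edge carries $\Pi$, and a vertex carries the tensor of derivatives of $G_j+\Sigma_j$ of order $\deg$. The tensors are contracted, and the result is divided by the number of automorphisms of the graph. Finally, $B_g=2t\partial_tF_g$.

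Unless stated otherwise, we now take $\alpha=1$ and $\zeta=0$. Since $\partial_y=\frac{s(1+s)}{1-s}\partial_s$, the equations for $(p,y)$ become
\begin{equation}\label{crit}
\kappa=\kappa(s)=\frac{s(4+3s+s^2)}{1-s},\qquad\qquad s=\Theta(t,s):=t(1+s)^2\rho(\kappa(s),t).
\end{equation}

\begin{theorem}\label{t:plane}
Let $s=t+2t^2+7t^3+\cdots$ be the power series solution of
\begin{equation}\label{quartic}
s(1-s)(4+3s+s^2)=4t(1+s)^2-t^2M\,(1-s)^2,
\end{equation}
and let $\kappa=\kappa(s)$. The generating function of rooted quotient maps on the disk without semiedges is the algebraic series
$$
B_0=\sum_nb_0(n)t^n=\frac{(1+3\theta)(1-\theta-\sqrt\Delta)}{2\theta}=4t+15t^2+80t^3+362t^4+1832t^5+9012t^6+\cdots .
$$
Put $\sum_n b^\bullet(n)t^n=B_0+\frac t2\frac{d}{dt}(B_0-\kappa-4s-s^2)=2t+6t^2+56t^3+\cdots$. Then the number $A^{(0)}_n$ of achiral planar maps with $n$ edges is given by
$$
2nA_n^{(0)}=b_0(n)+\pi\Bigl(\frac n2\Bigr)+n\,\pi\Bigl(\frac{n-2}4\Bigr)+\sum_{\substack{d\mid n,\ d>1\\ d\ \mathrm{odd}}}\phi(d)\,b^\bullet\Bigl(\frac nd\Bigr)+\sum_{\substack{2d\mid n\\ d>1}}\phi(2d)\Bigl(\frac n{2d}+1\Bigr)\pi\Bigl(\frac n{2d}\Bigr).
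$$
Here $\phi$ is Euler's function, and $\pi(j)=1,10,98,\dots$ is the number of rooted maps with $j$ edges on the projective plane \cite{BCR}, taken to be $0$ unless $j$ is a positive integer.
\end{theorem}

\begin{proof}
Substituting $\rho=s/(t(1+s)^2)$ and $1+\kappa=(1+s)^3/(1-s)$ in \eqref{rho} gives \eqref{quartic}. As $F_0$ is a critical value, it may be differentiated with $p$ and $y$ fixed. By \eqref{rho},
$$
B_0=2t\partial_tG_0+2p=\int_0^\kappa\frac{1+3\theta}{\sqrt\Delta}\,d\kappa,
$$
which is the stated expression. In the same way $\partial_\alpha F_0=\kappa/2+2s+s^2/2$ at $\alpha=1$. On the disk, \eqref{euler} gives $v+f=1+(m-v'-f')/2$. So $b^\bullet$ counts the same quotient maps with a marked inner vertex or face.

Consider an orientation-reversing automorphism of order $2d$ of a planar map. Its quotient $Q$ has $\chi(Q)\le1$. If the branch points have orders $m_i$, the Riemann--Hurwitz formula gives $1/d=\chi(Q)-\sum(1-1/m_i)$. So $Q$ is a disk or a projective plane. It has no branch points if $d=1$, and exactly one, of order $d$, if $d>1$. The case $d=1$ gives the first two terms.

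For $d>1$ we count covers as in the proof of Theorem~\ref{t:red}. There are $\phi(d)$ possible monodromies at the branch point, and all the resulting covers are connected. A disk requires $d$ odd and has $\phi(d)$ covers. A projective plane has $\phi(d)$ covers for odd $d$ and $2\phi(d)$ for even $d$, that is, $\phi(2d)$ in both cases. A projective map with $j$ edges has $j+1$ vertices and faces in total. This gives the two sums. For $d=2$ the branch point may also be the end of a semiedge. Then $n=4j+2$, and there are $(2j+1)\pi(j)$ rooted quotient maps with two covers each. This is the third term.
\end{proof}

Together with Liskovets' formula for sensed planar maps \cite{L85}, this counts unsensed planar maps.

\section{Asymptotics on an arbitrary surface}

Let $t_0$ be the radius of convergence of the series $s(t)$ in \eqref{quartic}. Put $\gamma=1/t_0$, an algebraic number, and $\epsilon=1-t/t_0$. We shall see that $B_0=B_0(t_0)-K\sqrt\epsilon+O(\epsilon)$ with $K>0$. For $g\ge2$, let $c_g$ be the sum of $1/|\mathrm{Aut}|$ over the connected cubic multigraphs with $2g-2$ vertices, where automorphisms act on the ends of edges. These constants, $c_2=5/24$, $c_3=5/16,\dots$, are familiar from Wright's count of graphs of fixed excess \cite{Wr}.

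\begin{theorem}\label{t:as}
Fix $g$ and let $n\to\infty$.

\noindent{\rm(a)} The number $A^{(g)}_n$ of achiral maps with $n$ edges on the orientable surface of genus $g\ge0$ satisfies $A_n^{(g)}\sim C_g\,n^{(3g-5)/2}\gamma^n$, where
$$
C_0=\frac K{4\sqrt\pi},\qquad C_1=\frac14,\qquad C_g=\frac{c_g\,K^{1-g}}{\Gamma(3(g-1)/2)}\quad(g\ge2).
$$
{\rm(b)} Let $U_n^{(g)}$ and $T_n^{(g)}$ be the numbers of unsensed and of rooted maps with $n$ edges on the non-orientable surface of genus $g\ge1$. There is a constant $\nu>0$, independent of $g$, such that
$$
U_n^{(g)}-\frac{T_n^{(g)}}{4n}\sim\frac{K\,\nu^g}{8\sqrt\pi\,g!}\;n^{g-5/2}\gamma^n .
$$
\end{theorem}

Numerically, $\gamma\approx6.043$, $K\approx15.1$ and $\nu\approx0.317$. The proof does not use these values. We begin with the quotient maps.

\begin{proposition}\label{p:bg}
We have $\gamma\ge4$, and $b_g(n):=[t^n]B_g\sim2C_g\,n^{3(g-1)/2}\gamma^n$ for every $g\ge0$.
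\end{proposition}

\begin{proof}
The series $\Theta$ in \eqref{crit} has nonnegative coefficients. Follow the increasing solution $s(t)$ along the positive axis as long as $\Theta_s<1$, $s<1$ and $\Delta(\kappa(s),t)>0$. Since $\rho\ge1$, we have $t\le s/(1+s)^2\le1/4<1/\sqrt{12}$ throughout. The curve cannot approach $\Delta=0$. Indeed, by \eqref{rho},
$$
\partial_\kappa\log\rho=\int_0^t2\theta(1+3\theta)\Delta^{-3/2}\,\frac{dt}t,
$$
and this would tend to infinity, and $\Theta_s$ with it. Nor can it approach $s=1$, where $\kappa(s)$ is unbounded and $\Delta$ would become negative. So the curve ends at a point $(t_0,s_0)$ with $\Theta_s=1$, $t_0\le1/4$, $s_0<1$ and $\Delta>0$.

At this point $\theta<4t_0^2<\kappa(s_0)$. By Proposition~\ref{p:G}, the function $\Theta$ and all the functions that occur in the loop expansion, other than $1/J$ and $\log J$, are analytic in $(t,s)$ near the polydisk $|t|\le t_0$, $|s|\le s_0$.

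The series $s(t)$ is aperiodic, so the smooth implicit-function theorem \cite[Theorem VII.3]{FS} applies. It shows that $t_0$ is the radius of convergence and the only dominant singularity of $s(t)$. It also shows that $s(t)$ continues to a slit neighbourhood of the disk $|t|\le t_0$, with $s=s_0-\mathrm{const}\cdot\sqrt\epsilon+O(\epsilon)$ and a positive constant.

Differentiating \eqref{crit} gives $1-\Theta_s=J(1-s)/(1+s)$ along the solution. The series $\Theta_s(t,s(t))$ has nonnegative coefficients, and those of $t$ and $t^2$ are positive. Hence $J\ne0$ for $|t|\le t_0$, $t\ne t_0$. Also $J\sim j_0\sqrt\epsilon$ with $j_0>0$, because $\Theta_{ss}>0$.

At $t_0$ we have $G_0''\Sigma_0''=1$. So $J\Pi$ tends to $\mathbf v\mathbf v^\top$, where $\mathbf v=(\sqrt{\Sigma_0''},\sqrt{G_0''})^\top$. Put
$$
\lambda=G_0'''\,(\Sigma_0'')^{3/2}+\Sigma_0'''\,(G_0'')^{3/2}\Big|_{t=t_0},\qquad K=j_0^3/\lambda^2 .
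$$
By the positivity of the coefficients of $\log\rho$ and $\kappa(s)$, we have $\lambda>0$.

Let $g\ge2$. A graph contributing to $F_g$ satisfies $\sum(2j-2+\deg)=2g-2$. So it has at most $3g-3$ edges, with equality only if it is cubic and all labels are zero. Therefore
$$
F_g\sim c_g\lambda^{2g-2}J^{3-3g}\sim c_gK^{1-g}\epsilon^{-3(g-1)/2}.
$$
For $g=1$, \eqref{loop} gives $F_1=-\frac14\log\epsilon+\mathrm{const}+O(\sqrt\epsilon)$.

For $g=0$, let $\partial$ denote $t\partial_t$ at fixed $(p,y)$, and let a dot denote the total derivative $t\,d/dt$. Put $\mathbf n=\nabla_{p,y}\,\partial(G_0+\Sigma_0)$, and let $\beta=\mathbf v\cdot\mathbf n$ at $t_0$; it is positive. Differentiating the equations for $(p,y)$ gives $(\dot p,\dot y)^\top=\Pi\mathbf n\sim\beta\mathbf v/J$. Hence $\ddot F_0\sim\beta^2/J$ and $\dot J\sim-\lambda\beta/J$. The second relation means that $j_0^2=2\lambda\beta$, and then the first reads $\ddot F_0\sim K/(4\sqrt\epsilon)$. Thus $B_0=2\dot F_0=B_0(t_0)-K\sqrt\epsilon+O(\epsilon)$.

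In each case the transfer theorem \cite[Chapter VI]{FS} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:as}]
Fix the surface, of Euler characteristic $\chi_0$. We count pairs consisting of a rooted map with $n$ edges and an automorphism of order $l\ge2$. The quotient $Q$ satisfies $\chi_0=l\bigl(\chi(Q)-\sum(1-1/m_i)\bigr)$. So $|\chi(Q)|$ and the number $r$ of branch points, including the ends of semiedges, are bounded.

Delete the semiedges of $Q$, which does not change the surface. (The quotient maps that have only semiedges contribute polynomially many pairs.) Given the rooted result, there are $O(n^r)$ ways to restore the semiedges, move the root and place the branch points. There are then $l^{O(1)}$ covers, and $l\le2n$.

If $Q$ is closed, it has at most $n/2$ complete edges, and such pairs number at most $n^{O(1)}12^{n/2}$. If $Q$ has a boundary and $l>2$, then $l\ge4$ and $m(Q)\le n/2$. By Proposition~\ref{p:bg}, such pairs number at most $n^{O(1)}\gamma^{n/2}$. Since $\gamma\ge4>\sqrt{12}$, both kinds are exponentially negligible. There remain the pairs with $l=2$ whose quotient has a boundary.

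(a) Here all voltages are odd, so there are no branch points, $\chi(Q)=1-g$, and each $Q$ has exactly one such cover. Hence $2nA^{(g)}_n\sim b_g(n)$.

(b) The total number of pairs is $4nU_n^{(g)}-T_n^{(g)}$. If $\chi(Q)=1-j$, then $r=g-2j$, and the contribution is $O(n^{g-2j}b_j(n))=O(n^{g-3/2-j/2}\gamma^n)$. We show that the disk, $j=0$, attains this order and therefore dominates.

A disk with $g\ge1$ chosen branch points has exactly one double cover. It is non-orientable, because a cover with odd voltages has no branch points. So the disk contributes $[t^nz^g]B(t,z)$, where $B(t,z)$ is the sum of the weights of rooted quotient maps on the disk with $\tau=t$, $X=Y=1+z$, $a=b=1$ and $\sigma=z$. By \eqref{euler}, $B(t,z)$ equals $(1+z)B_0(t/\alpha)$, taken with $\alpha=(1+z)^{-1/2}$ and $\zeta=z\alpha$.

For small complex $z$, the equations for $(p,y)$ are thus an analytic perturbation of \eqref{crit}, and $B(t,z)$ is analytic in $(t,z,s)$. By the Weierstrass preparation theorem near $(t_0,s_0)$, and the implicit function theorem elsewhere, the square-root singularity persists at an analytically moving point $t_0(z)$; see \cite[Section IX.7]{FS}. So, uniformly for small $z$,
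$$
[t^n]B(t,z)\sim\frac{K(z)}{2\sqrt\pi}\,n^{-3/2}\,t_0(z)^{-n},
$$
with $K(z)$ analytic and $K(0)=K$. Put $\nu=-t_0'(0)/t_0$. Cauchy's formula on the circle $|z|=1/n$ gives
$$
[t^nz^g]B(t,z)=b_0(n)\,n^g\bigl(\nu^g/g!+o(1)\bigr).
$$
A quotient map with $2(n-1)$ flags has at least $n-1$ orbits of $r_1$, and a semiedge can be inserted at each of them. Hence $[t^nz]B\ge(n-1)b_0(n-1)$, and so $\nu\ge1/\gamma>0$. Dividing by $4n$ completes the proof.
\end{proof}

\section*{Conclusion}

Theorems~\ref{t:red} and~\ref{t:main} count unsensed maps on all surfaces by means of two recurrences, \eqref{CC} and \eqref{rec}. As a check, for $n=2$ they give $4$ unsensed maps on the sphere, $4$ on the projective plane, and $3$ on the torus and the Klein bottle together. Formula \eqref{main} also gives $B_1=4t^2+36t^3+268t^4+\cdots$ and $B_2=32t^4+\cdots$. These series and Theorem~\ref{t:plane} lead to the numbers of achiral maps in Table~\ref{tab}, which agree with the values implied by \cite{KO} and listed in \cite{OEIS}.

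\begin{table}[h]
\centering
\begin{tabular}{c|cccccc}
$g\backslash n$&1&2&3&4&5&6\\\hline
0&2&4&14&47&184&761\\
1&0&1&6&34&&\\
2&0&0&0&4&&
\end{tabular}
\caption{Achiral maps of genus $g$ with $n$ edges. Blank entries were not computed.}
\label{tab}
\end{table}

Two questions are not settled here. We have proved that $B_g$ is algebraic only for $g=0$. Also, our formulas do not record the degrees of vertices or faces, so they do not cover regular maps.

\end{document}
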